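\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lat}{\mathcal{L}}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\title{The Descent Algebra of a Complex Reflection Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Solomon's descent algebra to complex reflection groups by means of a homological replacement for the faces of a real hyperplane arrangement.
For every irreducible Coxeter or Shephard group $W$ of rank $n$ and smallest degree $d$, we obtain a subring of $\Z W$ of rank $d^n$, defined by explicit linear equations.
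When $W$ is real, it is Solomon's algebra twisted by the sign character.
It always contains elements that satisfy a Mackey formula, and it has a canonical subring that maps onto the ring of parabolic permutation characters with nilpotent kernel.
For every other complex reflection group, the Mackey formula and this homomorphism exist in a ring Morita equivalent to $\Z W$.
We also construct Eulerian idempotents for all of these groups and determine the representations that they generate.
\end{abstract}

\maketitle

In \cite{Solomon}, Solomon attached to each standard parabolic subgroup $W_J$ of a finite Coxeter group $W$ the sum $x_J \in \Z W$ of its shortest coset representatives.
He showed that these elements multiply by a Mackey formula, so that they span a ring, and that $x_J \mapsto \Ind_{W_J}^W 1$ is a homomorphism with nilpotent kernel.
In an appendix to that paper, Tits explained the formula by a product on the faces of the reflection arrangement, an approach later developed by Bidigare \cite{Bidigare}.
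The idempotents of Solomon's descent algebra were constructed in \cite{BBHT}, and the resulting Eulerian representations were described for all Coxeter groups by Brauner in \cite{Brauner}.

Several analogues are known for the colored permutation groups $G_{r,n}=G(r,1,n)$.
The first is the algebra of Mantaci and Reutenauer \cite{MR}, which Baumann and Hohlweg mapped onto the character ring in \cite{BH} (see also \cite{BBS}).
Mathas and Orellana found a different one in \cite{MO}.
In \cite{Moynihan}, which is our starting point, Moynihan showed that Steingr\'{\i}msson's descent number \cite{Steingrimsson} gives a commutative algebra with a basis of colored Eulerian idempotents, while the corresponding descent set gives no algebra.
All of these constructions use the wreath product structure, and none of them returns Solomon's algebra of type $B_n$ when $r=2$.
We know of no earlier descent algebra for an exceptional nonreal reflection group.
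The basic difficulty is that a complex hyperplane does not have two sides, so the usual definitions of descents and of the Tits product are not available.

We overcome this by replacing faces with chain maps.
Our main result, Theorem~\ref{thm: main}, extends Solomon's theorem by one uniform argument to all Shephard groups, the symmetry groups of the regular complex polytopes.
These include the groups $G_{r,n}$ and fifteen exceptional nonreal groups.
The descent algebra is a subring of $\Z W$ of rank $d^n$, where $d$ is the smallest degree of $W$.
For $G_{r,n}$ it is a subalgebra of the Mantaci-Reutenauer algebra of rank $r^n$, and we give a basis for it.
Theorem~\ref{thm: all} carries the theory to every complex reflection group, with $\Z W$ replaced by a Morita equivalent ring.

Two features of the real case are lost.
Our elements are signed sums rather than sums over descent classes, and outside the Coxeter and Shephard groups they need not lie in $\Z W$ itself.
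We prove an obstruction to repairing each of these.
Moynihan's theorem fails for the Shephard group $G_4$ under every definition of descent number with the expected distribution.
Also, no system of faces acting on the integral group ring of $G(3,3,3)$ yields Solomon's homomorphism.

The topological input is Orlik's theorem on the Milnor fiber complex \cite{Orlik}.
Orlik, Reiner, and Shepler proposed in \cite{ORS} that the homology of this complex is the correct analogue of the sign character, and it plays exactly that role here.
Our linear equations extend a known description of the descent classes of a Coxeter group (see \cite{Atkinson}).
We construct chain maps by the classical method of acyclic carriers, and the congruences in Lemma~\ref{lem: congruence} are modeled on those for degrees of equivariant maps of spheres \cite{tomDieck}.

Section~\ref{sec: groups} collects the facts that we need about reflection groups.
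Sections~\ref{sec: complexes} and~\ref{sec: faces} introduce Milnor complexes and their faces.
The descent algebra is constructed in Section~\ref{sec: descent algebra} and its Eulerian idempotents in Section~\ref{sec: idempotents}.
Section~\ref{sec: negative} contains the two negative results.


\section{Complex Reflection Groups}\label{sec: groups}

Let $V$ be a complex vector space of dimension $n\geq 1$, and let $W$ be a finite group generated by reflections of $V$ with $V^W=0$.
A \emph{flat} is an intersection of reflecting hyperplanes.
We order the set $\Lat$ of flats by inclusion, write $Y\lessdot X$ if $X$ covers $Y$, and write $X\vee Y$ for the smallest flat containing $X$ and $Y$.
Let $W_X$ and $N_X$ be the pointwise and setwise stabilizers of $X$, and set $K_X=N_X/W_X$.
The fixed space of every subgroup of $W$ is a flat, and every flat is the fixed space $V^g$ of some $g \in W$ \cite[Chapter 6]{OT}.
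In particular,
\[
W_X\cap W_Y=W_{X\vee Y}.
\]

Let $\beta_X=\Ind_{W_X}^W 1$.
Its value at $g$ depends only on the flat $Y=V^g$, and we denote this value by
\[
\beta_X(Y)=|\{wW_X \, : \, wX\subseteq Y\}|.
\]
Note that $\beta_X(X)=|K_X|$, and that $\beta_X(Y)=0$ if $\dim Y\leq \dim X$ and $Y$ is not in the orbit of $X$.
The integer span of the $\beta_X$ is the \emph{ring of parabolic permutation characters}, denoted by $B(W)$.

Suppose that $f$ is a homogeneous $W$-invariant polynomial of degree $d\geq 2$ whose only critical point is the origin.
We call such an $f$ \emph{nondegenerate}.
If $f_1,\ldots,f_n$ are basic invariants and $d$ is a common multiple of their degrees, then a generic combination of the $f_i^{d/\deg f_i}$ is nondegenerate by Bertini's theorem.
Let $F=f^{-1}(1)$ be the \emph{Milnor fiber}.

\begin{lem}\label{lem: milnor}
For every flat $X$, the homology $H_*(X,F\cap X)$ is concentrated in degree $\dim X$, where it is free of rank $(d-1)^{\dim X}$.
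\end{lem}

\begin{proof}
This is clear for $X=0$.
At a point of $X$ the differential of $f$ is $W_X$-invariant, so it is determined by its restriction to $X$.
Thus $f|_X$ also has an isolated critical point.
By Milnor's theorem \cite{Milnor}, $F\cap X$ is homotopy equivalent to a wedge of $(d-1)^{\dim X}$ spheres of dimension $\dim X-1$.
\end{proof}

Now let $W$ be an irreducible Coxeter group or a Shephard group.
Then $W$ has a distinguished generating set $S$ of $n$ reflections, with linearly independent hyperplanes $H_s$ which we call \emph{simple}.
For $J\subseteq S$, let $W_J=\langle J\rangle$ and $X_J=\bigcap_{s\in J}H_s$.
The cosets $W_Jw$, ordered by reverse inclusion, are the simplices of a simplicial complex $\Delta$.
The group acts on it by $g\cdot W_Jw=W_Jwg^{-1}$.
The following theorem is classical for Coxeter groups.
For Shephard groups, see \cite[Theorems 4.1 and 5.1]{Orlik} and \cite[Section 3]{ORS}, or the account in \cite{Miller}.

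\begin{thm}[Orlik]\label{thm: orlik}
Let $W$ be an irreducible Coxeter group or a Shephard group, and let $f$ be a nonzero homogeneous invariant of smallest positive degree $d$.
Then $f$ is nondegenerate, and $\Delta$ is equivariantly homeomorphic to an equivariant strong deformation retract of $F$.
\end{thm}

It follows that $W_J$ is the stabilizer of a point of $V$, and hence that $W_J=W_{X_J}$.

\begin{ex}
We have $d=2$ for Coxeter groups and $d=r$ for $G_{r,n}$ with $r\geq 2$.
The remaining Shephard groups are twelve groups of rank two, the smallest being $G_4\cong \mathrm{SL}_2(\mathbb{F}_3)$ with $d=4$, and the groups $G_{25}$, $G_{26}$, and $G_{32}$, with $d=6$, $6$, and $12$.
\end{ex}

We will use three facts about a finite group $G$.
First, an equivariant endomorphism of a finitely generated projective $\Z G$-module has trace divisible by $|G|$, as one sees by extending it by zero to a free module.
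Second, such a module is locally free, so its character vanishes away from the identity \cite{Swan}.
Third, a $\Z G$-module of finite projective dimension that is free over $\Z$ is projective \cite[Section VI.8]{Brown}.


\section{Milnor Complexes}\label{sec: complexes}

A \emph{Milnor complex} of degree $d\geq 2$ is a chain complex $C=\bigoplus_{X\in\Lat}C_X$ of $\Z W$-modules, with $C_X$ in degree $\dim X$ and $gC_X=C_{gX}$, such that for every flat $X$:
\begin{enumerate}
\item[(i)] $\partial C_X\subseteq \bigoplus_{Y\lessdot X}C_Y$,
\item[(ii)] $W_X$ acts trivially on $C_X$, and $C_X$ is a finitely generated projective $\Z K_X$-module,
\item[(iii)] the subcomplex $C^X=\bigoplus_{Y\subseteq X}C_Y$ has no homology below degree $\dim X$, and $Z_X=C_X\cap\ker\partial$ has rank $(d-1)^{\dim X}$.
\end{enumerate}
Note that $W_X$ acts trivially on all of $C^X$, and that $Z_X$ is a nonzero direct summand of the abelian group $C_X$.

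For a Coxeter or Shephard group there is an explicit example.
Order $S$, and let $\epsilon(s,J)=(-1)^{|\{t\in J \, : \, t<s\}|}$.
The \emph{coset complex} has the cosets $[W_Jw]$ with $J \subseteq S$ as a basis, and
\[
\partial[W_Jw]=\sum_{s\notin J}\epsilon(s,J)\,[W_{J\cup s}\,w].
\]
The \emph{support} of $[W_Jw]$ is the flat $w^{-1}X_J$, and $C_X$ is the span of the cosets with support $X$.
In particular, $C_V=\Z W$.

\begin{thm}\label{thm: coset}
The coset complex of an irreducible Coxeter group or a Shephard group is a Milnor complex whose degree is the smallest degree of $W$.
\end{thm}

\begin{proof}
Condition (i) is clear.
A coset with support $X$ has stabilizer $W_X$, so $K_X$ permutes these cosets freely, and (ii) follows.
Finally, $C^X$ is the augmented chain complex of the fixed subcomplex $\Delta^{W_X}$, shifted by one degree.
This subcomplex is a deformation retract of $F\cap X$ by Theorem~\ref{thm: orlik}, so (iii) follows from Lemma~\ref{lem: milnor}.
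\end{proof}

For the other groups we use relative homology in place of cosets.

\begin{thm}\label{thm: general complex}
Let $W$ be any complex reflection group with $V^W=0$.
Every nondegenerate invariant $f$ of degree $d$ determines a Milnor complex of degree $d$ in which each component $C_X\to C_Y$ of $\partial$, for $Y\lessdot X$, is onto.
\end{thm}

\begin{proof}
For a flat $X$ and a set $\A$ of flats covered by $X$, write
\[
H_*(X;\A)=H_*\Big(X,\ (F\cap X)\cup\bigcup_{Y\in\A}Y\Big).
\]
We claim that this is free of finite rank and concentrated in degree $k=\dim X$.
For $\A=\varnothing$ this is Lemma~\ref{lem: milnor}.
Otherwise choose $Y\in\A$, and let $\A'=\A\setminus \{Y\}$ and $\A''=\{Y\cap Y' \, : \, Y'\in\A'\}$.
The sequence of a triple and excision give an exact sequence
\[
\cdots\to H_j(X;\A')\to H_j(X;\A)\to H_{j-1}(Y;\A'')\to H_{j-1}(X;\A')\to\cdots .
\]
The claim follows by induction on $|\A|$, and we also see that $H_k(X;\A)\to H_{k-1}(Y;\A'')$ is onto.

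Let $C_X=H_k(X;\A)$, where $\A$ consists of all flats covered by $X$.
Let $T_j$ be the union of $F$ and the flats of dimension at most $j$.
Then $H_*(T_j,T_{j-1})=\bigoplus_{\dim X=j}C_X$ is concentrated in degree $j$, and the connecting maps make $C$ a chain complex.
The subcomplex $C^X$ arises in the same way from the filtration $T_j\cap X$ of $X$.
As in cellular homology, it therefore computes $H_*(X,F\cap X)$.
This proves (i) and (iii).
The component $C_X\to C_Y$ is the surjection found above, because $\A''$ now consists of all flats covered by $Y$.

For (ii), note that $K_X$ acts freely on the complement of the smaller flats in $X$.
An equivariant triangulation thus gives a bounded complex of free $\Z K_X$-modules whose only homology is $C_X$.
Hence $C_X$ has finite projective dimension.
Since it is free over $\Z$, it is projective.
\end{proof}


\section{Faces}\label{sec: faces}

Fix a Milnor complex $C$.
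Let $\E$ be the ring of all chain maps $\psi:C\to C$ such that $\psi C_X\subseteq C_X$ for every flat $X$.
The group $W$ acts on $\E$ by conjugation, and $\E^G$ denotes the subring fixed by a subgroup $G$.
Our first lemma shows that $\E^G$ is large.

\begin{lem}\label{lem: extension}
Let $G$ be a subgroup of $W$, let $X$ be a flat, and let $\alpha:C_X\to Z_X$ be equivariant for $G\cap N_X$.
Then $\alpha$ extends to an element $\psi\in\E^G$ such that $\psi C_Y=0$ whenever $Y$ contains no $G$-translate of $X$.
\end{lem}

\begin{proof}
Define $\psi$ to be zero on the specified $C_Y$ and to be $g\alpha g^{-1}$ on $C_{gX}$ for $g \in G$.
This is an equivariant chain map on a subcomplex, because $\partial\alpha=0$.
Let $Y$ be a minimal flat for which $\psi$ is not yet defined.
The map $\psi\partial$ sends $C_Y$ to the cycles of $C^Y$ of degree $\dim Y-1$, and $\partial$ maps $C_Y$ onto these cycles by (iii).
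Since $C_Y$ is projective over the image of $G\cap N_Y$ in $K_Y$, we can define $\psi:C_Y\to C_Y$ equivariantly so that $\partial\psi=\psi\partial$.
Transport this map to the $G$-orbit of $Y$ and repeat.
\end{proof}

\begin{cor}\label{cor: filtration}
List representatives $X_1,\ldots,X_m$ of the $G$-orbits of flats in order of weakly increasing dimension, and let $I_j$ be the set of elements of $\E^G$ that vanish on $C_{X_1},\ldots,C_{X_j}$.
Then $I_0=\E^G$, $I_m=0$, and restriction to $C_{X_j}$ gives an isomorphism
\[
I_{j-1}/I_j\cong \Hom_{G\cap N_{X_j}}(C_{X_j},Z_{X_j}).
\]
\end{cor}

\begin{proof}
An element of $I_{j-1}$ vanishes on $\partial C_{X_j}$, so it maps $C_{X_j}$ into $Z_{X_j}$.
Every equivariant map occurs by Lemma~\ref{lem: extension}.
\end{proof}

For each flat $X$, define a two-sided ideal of $\E$ by
\[
R_X=\{\nu\in\E \, : \, \nu C_Y=0 \text{ whenever } Y\not\supseteq X\}.
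\]
Thus $R_X\cap R_Y=R_{X\vee Y}$.
A \emph{face with support $X$} is an element $\psi\in R_X$ that commutes with $W_X$ and satisfies $\psi\nu=\nu$ for all $\nu\in R_X$.
The key fact is that faces exist over the integers.

\begin{thm}\label{thm: faces}
Every flat is the support of a face.
\end{thm}

\begin{proof}
Fix $X$, and let $C'$ be the subcomplex $\bigoplus_{Y\not\supseteq X}C_Y$.
We construct a $W_X$-equivariant map $h:C\to C$ of degree one such that
\[
hC_Y\subseteq C^{X\vee Y} \text{ for all } Y \qquad\text{and}\qquad \partial h+h\partial=1 \text{ on } C'.
\]
Set $h=0$ on $C_Y$ if $Y\supseteq X$.
Now let $Y\not\supseteq X$, and suppose that $h$ has been defined in lower degrees.
The map $1-h\partial$ sends $C_Y$ into $C^{X\vee Y}$.
Its values are cycles, since $\partial h\partial=(1-h\partial)\partial=\partial$ on $C_Y$.
Because $\dim Y<\dim (X\vee Y)$, condition (iii) shows that they are boundaries in $C^{X\vee Y}$.

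The group $G=W_X\cap N_Y$ acts on $C^{X\vee Y}$, and its subgroup $G\cap W_Y=W_{X\vee Y}$ acts trivially there.
Moreover, $C_Y$ is projective over $G/(G\cap W_Y)\subseteq K_Y$.
We can therefore choose a $G$-equivariant map $h:C_Y\to C^{X\vee Y}$ with $\partial h=1-h\partial$.
Transporting it to the $W_X$-orbit of $Y$ completes the induction.

Set $\psi=1-\partial h-h\partial$.
This is a $W_X$-equivariant chain map that vanishes on $C'$.
If $Y\supseteq X$, then $\psi$ sends $C_Y$ into the part of $C^Y$ of degree $\dim Y$, which is $C_Y$.
Hence $\psi\in R_X$.
Finally, if $\nu\in R_X$, then the image of $\nu$ lies in $\bigoplus_{Y\supseteq X}C_Y$, so $h\nu=0$.
Thus $(1-\psi)\nu=\partial h\nu+h\nu\partial=0$.
\end{proof}

\begin{lem}\label{lem: band}
Let $\psi$ and $\psi'$ be faces with supports $X$ and $Y$, and let $g\in W$.
\begin{enumerate}
\item[(a)] The product $\psi\psi'$ is a face with support $X\vee Y$, and $\psi\psi'=\psi'$ if $X\subseteq Y$.
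\item[(b)] The conjugate ${}^g\psi=g\psi g^{-1}$ is a face with support $gX$.
\item[(c)] The map $\psi$ is the identity on $Z_Y$ if $X\subseteq Y$, and is zero on $Z_Y$ otherwise.
\item[(d)] Every retraction $C_X\to Z_X$ of abelian groups is the restriction of a face with support $X$.
\end{enumerate}
\end{lem}

\begin{proof}
The product $\psi\psi'$ lies in $R_X\cap R_Y$, is a left identity for this ideal, and commutes with $W_X\cap W_Y$.
If $X \subseteq Y$, then $\psi' \in R_X$.
This proves (a), and (b) is clear.
By Lemma~\ref{lem: extension} with $G=W_Y$, every retraction $C_Y\to Z_Y$ extends to an element $\nu\in R_Y$ that commutes with $W_Y$.
If $X\subseteq Y$, then $\psi\nu=\nu$, which gives the first half of (c).
The second half holds because $\psi\in R_X$.
For (d), take such a $\nu$ with $Y=X$.
Then $\psi+\nu(1-\psi)$ is a face with support $X$.
It agrees with $\nu$ on $C_X$, because $\psi C_X\subseteq Z_X$.
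\end{proof}

By part (a), a factor in a product of faces can be deleted if it occurs again further to the right.
Thus the faces form the opposite of a left regular band, and finitely many faces generate a finite monoid.

\begin{ex}
Let $W$ be a Shephard group of rank two, so that $\Delta$ is a connected graph, and let $X$ be a reflecting line.
Choose a vertex $v_0$ with support $X$.
The group $W_X$ permutes the vertices with other supports freely, so we can join each of them to $v_0$ by a path in a $W_X$-equivariant way.
The resulting face prolongs each edge along these paths until both of its ends have support $X$.
\end{ex}

We next check that our faces include the usual ones.
If $W$ is a Coxeter group, then the simplices of $\Delta$ are the relatively open cones of the real arrangement, and the support of a cone is its complex span.
The \emph{Tits product} $\sigma\tau$ is the cone entered by moving a short distance from $\sigma$ toward $\tau$.
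After orienting each real flat, we identify $C_Y$ with the integer-valued functions on the cones with support $Y$.
For $Y'\lessdot Y$, the component of $\partial u$ in $C_{Y'}$ then records the jumps of $u$ across $Y'$, up to a fixed sign.

\begin{lem}\label{lem: tits}
Let $W$ be a Coxeter group, and let $\sigma$ be a cone with support $X$.
For $u\in C_Y$, set $(\psi_\sigma u)(\tau)=u(\sigma\tau)$ if $Y\supseteq X$, and set $\psi_\sigma u=0$ otherwise.
Then $\psi_\sigma$ is a face with support $X$, and ${}^g\psi_\sigma=\psi_{g\sigma}$.
\end{lem}

\begin{proof}
Let $Y\supseteq X$, let $\tau$ have support $Y'\lessdot Y$, and let $\tau_+$ and $\tau_-$ be the cones of $Y$ on either side of $\tau$.
If $Y'\not\supseteq X$, then $\sigma\tau_+=\sigma\tau_-$.
If $Y'\supseteq X$, then $\sigma\tau_+$ and $\sigma\tau_-$ are the cones on the corresponding sides of $\sigma\tau$.
Hence $\psi_\sigma$ is a chain map, and it lies in $R_X$.
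The Tits product is equivariant, so ${}^g\psi_\sigma=\psi_{g\sigma}$, and $\psi_\sigma$ commutes with $W_X$.
Now let $\nu\in R_X$ and $u\in\nu C_Y$.
Then $u$ has no jumps across flats that do not contain $X$.
Only such flats separate a cone $\tau$ with support $Y$ from $\sigma\tau$, so $\psi_\sigma u=u$.
\end{proof}


\section{The Descent Algebra}\label{sec: descent algebra}

For a Coxeter or Shephard group, we define the \emph{descent algebra} $\Sigma(W)$ to be the set of all $x=\sum_w x(w)\,w\in\Z W$ such that, for all $s\in S$ and $w\in W$,
\begin{equation}\label{eq: definition}
\sum_{u\in\langle s\rangle}x(uw)=0 \qquad\text{unless the hyperplane $w^{-1}H_s$ is simple.}
\end{equation}

We will identify $\Sigma(W)$ with $\E^W$, so we first introduce some notation for $\E^W$ that makes sense for any Milnor complex.
Restriction to cycles gives a ring homomorphism
\[
\theta:\E^W\to\prod_{X}\End_{K_X}(Z_X),
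\]
where $X$ runs over representatives of the orbits of flats.
Let $D(W)$ be the subring of elements that act on every $Z_X$ by a scalar.
For $x\in D(W)$, denote this scalar by $\Theta(x)(X)$, and regard $\Theta(x)$ as the class function $g\mapsto\Theta(x)(V^g)$.
Finally, for a face $\psi$ with support $X$, set
\[
x_\psi=\sum_{g\in W/W_X}{}^g\psi\ \in\ \E^W.
\]

\begin{thm}\label{thm: main}
Let $W$ be an irreducible Coxeter group or a Shephard group, of rank $n$ and smallest degree $d$, and let $C$ be its coset complex.
\begin{enumerate}
\item[(a)] The set $\Sigma(W)$ is a subring of $\Z W$ of rank $d^n$.
Evaluation at $1\in C_V=\Z W$ is a ring isomorphism $\E^W\to\Sigma(W)$.
\item[(b)] We have $(\ker\theta)^{n+1}=0$, and $\theta$ becomes onto after tensoring with $\Q$.
\item[(c)] If $\psi$ and $\psi'$ are faces with supports $X$ and $Y$, then
\begin{equation}\label{eq: mackey}
x_\psi\, x_{\psi'}=\sum_{w\in W_X\backslash W/W_Y}x_{\psi\cdot{}^w\psi'}.
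\end{equation}
The elements $x_\psi$ span a subring of finite index in $D(W)$.
\item[(d)] The map $\Theta$ is a ring homomorphism from $D(W)$ onto $B(W)$ with nilpotent kernel, and $\Theta(x_\psi)=\Ind_{W_X}^W 1$ for every face $\psi$ with support $X$.
\item[(e)] If $W$ is a Coxeter group, then $\Sigma(W)=D(W)$.
The automorphism $w\mapsto\sgn(w)w$ carries this ring to Solomon's descent algebra and $\Theta$ to Solomon's homomorphism.
\end{enumerate}
\end{thm}

By part (b), the simple modules of $\Q\Sigma(W)$ are indexed by pairs consisting of an orbit of flats $X$ and an irreducible constituent of the $\Q K_X$-module $\Q Z_X$.
The proof of the theorem requires two more lemmas.
The first explains equation~\eqref{eq: definition}.

\begin{lem}\label{lem: identification}
For the coset complex, $\psi\mapsto\psi(1)$ is an injective ring homomorphism $\E^W\to\Z W$ with image $\Sigma(W)$.
\end{lem}

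\begin{proof}
An element $\psi\in\E^W$ acts on $\Z W$ as left multiplication by $\psi(1)$, so the map is a homomorphism.
Since $W_J$ acts trivially on $C_{X_J}$, giving $\psi$ is the same as giving elements $y_J=\psi[W_J]\in C_{X_J}$ for $J \subseteq S$ such that
\begin{equation}\label{eq: system}
\partial y_J=\sum_{s\notin J}\epsilon(s,J)\,y_{J\cup s}.
\end{equation}
The flats $X_{J\cup s}$ are distinct, so $y_\varnothing=\psi(1)$ determines all the $y_J$.
This proves injectivity.
The sum in \eqref{eq: definition} is the coefficient of $[\langle s\rangle w]$ in $\partial x$.
Hence $x\in\Sigma(W)$ if and only if $\partial x\in\bigoplus_{s\in S}C_{H_s}$, which is \eqref{eq: system} for $J=\varnothing$.

It remains to show that this first equation implies that the others can be solved.
Suppose that $k\geq1$, that $y_J$ is defined for $|J|\leq k$, and that \eqref{eq: system} holds for $|J|<k$.
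For $|J|=k$, let $z_{J,Y}$ be the component of $\partial y_J$ in $C_Y$.
Choose $s\in J$ and set $A=J\setminus s$.
Applying $\partial$ to the equation for $A$ gives
\begin{equation}\label{eq: components}
\sum_{t\notin A}\epsilon(t,A)\,z_{A\cup t,Y}=0.
\end{equation}
If $z_{J,Y}\neq0$, then some term with $t\neq s$ is also nonzero.
Thus $Y\subseteq X_J\cap H_t$, and comparing dimensions gives $Y=X_{J\cup t}$.

Now let $Y=X_I$ with $I=A\cup\{s,t\}$.
Only the terms for $s$ and $t$ can be nonzero in \eqref{eq: components}.
Since $\epsilon(s,A)\epsilon(t,A\cup s)=-\epsilon(t,A)\epsilon(s,A\cup t)$, we obtain
\[
\epsilon(t,I\setminus t)\,z_{I\setminus t,Y}=\epsilon(s,I\setminus s)\,z_{I\setminus s,Y}.
\]
This holds for all distinct $s,t \in I$, and we define $y_I$ to be the common value.
Then \eqref{eq: system} holds for $|J|=k$.
\end{proof}

The second lemma holds for every Milnor complex and determines the image of $\Theta$.
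We use the following observation.
If an element of $\E$ vanishes on $C^X$ below degree $k$, then it maps the degree $k$ part of $C^X$ into the sum of the $Z_Y$ with $Y\subseteq X$.
Hence
\begin{equation}\label{eq: nilpotent}
\parbox{0.8\textwidth}{if each of $\dim X+1$ elements of $\E$ vanishes on $Z_Y$ for all $Y\subseteq X$, then their product vanishes on $C^X$.}
\end{equation}

\begin{lem}\label{lem: congruence}
If $x\in D(W)$ and $\Theta(x)(Y)=0$ for all flats $Y\subsetneq X$, then $|K_X|$ divides $\Theta(x)(X)$.
\end{lem}

\begin{proof}
Let $P$ be a Sylow $p$-subgroup of $K_X$, let $G$ be its preimage in $N_X$, and let $X'=V^G\subseteq X$.
Choose an endomorphism of $C_{X'}$ with image in $Z_{X'}$ and with trace one.
Since $G$ acts trivially on $C_{X'}$, Lemma~\ref{lem: extension} extends it to an element $a\in\E^G$ that vanishes on $C_Y$ for $Y\subsetneq X'$.

Consider a flat $Y\subseteq X$ that is not contained in $X'$.
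Either the size of its $P$-orbit is divisible by $p$, or $P$ stabilizes $Y$ and has nontrivial image in $K_Y$.
In the second case $\tr(a\,|\,C_Y)$ is divisible by $p$ by condition (ii).
In both cases the orbit contributes a multiple of $p$ to the Hopf trace formula for $C^X$.
Therefore
\[
\tr(a\,|\,Z_X)\equiv\pm1 \pmod p.
\]
By \eqref{eq: nilpotent}, the map $ax$ is nilpotent on $C_Y$ for every $Y\subsetneq X$.
A second use of the trace formula gives
\[
\Theta(x)(X)\,\tr(a\,|\,Z_X)=\tr(ax\,|\,Z_X)=\tr(ax\,|\,C_X).
\]
The right side is divisible by $|P|$, because $C_X$ is projective over $\Z P$.
Hence $|P|$ divides $\Theta(x)(X)$ for every prime $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
(a) By Lemma~\ref{lem: identification}, only the rank remains to be found.
The $\Z K_X$-module $C_X$ is free, with one generator for each $J$ such that $X_J$ lies in the orbit of $X$.
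By Corollary~\ref{cor: filtration}, the rank of $\E^W$ is
\[
\sum_{J\subseteq S}(d-1)^{n-|J|}=d^n.
\]

(b) The first statement is \eqref{eq: nilpotent} with $X=V$.
By Maschke's theorem, a nonzero multiple of any element of $\End_{K_X}(Z_X)$ extends to an equivariant map $C_X\to Z_X$.
Lemma~\ref{lem: extension} extends this to an element of $\E^W$ that vanishes on all other orbits of flats of dimension at most $\dim X$.
Surjectivity over $\Q$ follows by triangularity.

(c) The product $x_\psi x_{\psi'}$ is the sum of ${}^u\psi\cdot{}^v\psi'$ over all pairs $(uW_X,vW_Y)$.
The orbits of $W$ on these pairs correspond to the double cosets.
The stabilizer of $(W_X,wW_Y)$ is $W_{X\vee wY}$, and $\psi\cdot{}^w\psi'$ is a face with support $X\vee wY$.
This proves \eqref{eq: mackey}.
By Lemma~\ref{lem: band}(c), $x_\psi$ acts on $Z_Y$ by the scalar $\beta_X(Y)$, so $x_\psi\in D(W)$.

To see that the $x_\psi$ span $\Q D(W)$, use the notation of Corollary~\ref{cor: filtration} with $G=W$.
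Let $x\in\Q D(W)\cap\Q I_{j-1}$ and $X=X_j$.
The restriction of $x$ to $\Q C_X$ is an equivariant map to $\Q Z_X$ that is a scalar on $\Q Z_X$.
It is therefore a rational combination of integral retractions.
By Lemma~\ref{lem: band}(d), it is the restriction of $\sum c_i\psi_i$ for some faces $\psi_i$ with support $X$.
Then $x-|K_X|^{-1}\sum c_ix_{\psi_i}$ lies in $\Q D(W)\cap\Q I_j$, and we continue until nothing is left.

(d) The map $\Theta$ is clearly multiplicative, and its kernel is $\ker\theta$.
We have just seen that $\Theta(x_\psi)=\beta_X$, so the image contains $B(W)$ by Theorem~\ref{thm: faces}.
Conversely, suppose that $x\in D(W)$ and that $\Theta(x)$ vanishes on $X_1,\ldots,X_{j-1}$.
By Lemma~\ref{lem: congruence}, subtracting an integer multiple of some $x_\psi$, with $\psi$ supported on $X_j$, makes it vanish on $X_j$ as well.
By induction, $\Theta(x)\in B(W)$.

(e) Here every $Z_X$ has rank one, so $D(W)=\Sigma(W)$.
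Let $\tau_0$ be the fundamental chamber, and let $\sigma$ be the cone in its closure with stabilizer $W_J$.
In the notation of Lemma~\ref{lem: tits}, the element $w\in C_V$ is $\sgn(w)$ times the indicator function of $w^{-1}\tau_0$.
Among the translates of $\sigma$, only $\sigma$ lies in the closure of $\tau_0$.
Also, $\sigma\cdot w^{-1}\tau_0=\tau_0$ if and only if no $H_s$ with $s\in J$ separates $w^{-1}\tau_0$ from $\tau_0$.
Hence
\[
x_{\psi_\sigma}(1)=\sum_{\substack{w\in W\\ \ell(ws)>\ell(w)\text{ for all } s\in J}}\sgn(w)\,w,
\]
which is the sign twist of Solomon's element $x_J$.
These elements span a direct summand of $\Z W$ of rank $2^n$, so they span $\Sigma(W)$ by (a).
By (d), $\Theta$ sends them to the characters $\Ind_{W_J}^W1$.
\end{proof}

The proofs of (b), (c), and (d) use only the definition of a Milnor complex.
This gives the result for the remaining groups.

\begin{thm}\label{thm: all}
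Let $W$ be any complex reflection group with $V^W=0$, let $f$ be a nondegenerate invariant, and let $C$ be the complex of Theorem~\ref{thm: general complex}.
Then $\End_W(C_V)$ is Morita equivalent to $\Z W$, it contains $\E^W$ as a subring, and parts (b), (c), and (d) of Theorem~\ref{thm: main} hold.
\end{thm}

\begin{proof}
The components of $\partial$ are onto, so $C_V\neq0$ and an element of $\E$ is determined by its action on $C_V$.
A nonzero finitely generated projective $\Z W$-module is locally free, and hence is a generator.
\end{proof}

We now make $\Sigma(W)$ explicit for $W=G_{r,n}$ with $r\geq2$, in the notation of \cite{Moynihan}.
A colored permutation $\pi$ is a word in letters $i_a$ with absolute value $i$ and color $a\in\Z/r\Z$, and $|\pi|$ is the underlying permutation.
Choose integers $m_0\geq0$ and $m_1,\ldots,m_k\geq1$ with sum $n$, and nonzero colors $a_1,\ldots,a_k$.
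There are $\sum_k\binom nk(r-1)^k=r^n$ such choices $(m,a)$.
Cut each word into consecutive blocks of lengths $m_0,\ldots,m_k$.
We say that $\pi$ \emph{fits} $(m,a)$ if block $0$ is an increasing run of color $0$, and each later block $i$ is a decreasing run of color $a_i$ followed by an increasing run of color $0$.
Runs may be empty.
Let $c(\pi)$ be the number of letters of nonzero color, and set
\[
T_{m,a}=\sum_{\pi\text{ fits }(m,a)}(-1)^{c(\pi)}\,\pi .
\]

\begin{cor}\label{cor: colored}
The $r^n$ elements $T_{m,a}$ form a basis of a subring of the Mantaci-Reutenauer algebra.
This subring is the image of $\Sigma(G_{r,n})$ under the automorphism $\pi\mapsto\sgn(|\pi|)\pi$.
\end{cor}

\begin{proof}
After this automorphism, the equations \eqref{eq: definition} take two forms.
First, $x(\pi)$ is unchanged when the absolute values $i$ and $i+1$ are exchanged, with the colors left in place, unless these letters are adjacent and have the same color.
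Second, the sum of $x(\pi)$ over all colors of the letter $1$ is zero, unless that letter comes first.

The element $T_{m,a}$ satisfies the first condition, since fitting only compares adjacent letters of the same color.
For the same reason it lies in the Mantaci-Reutenauer algebra, which consists of the elements whose coefficients depend only on the colors and on the descents within monochromatic runs.
For the second condition, suppose that $\pi$ fits and that its letter $1$ is not first.
Then this letter lies in a block $i\geq1$, where it ends the decreasing run or begins the increasing run.
Switching its color between $a_i$ and $0$ pairs these two cases with opposite signs.

Finally, choose a word $\pi$ that fits $(m,a)$, has no letters of color $0$ after block $0$, and increases in absolute value at each boundary between blocks.
If $\pi$ also fits $(m',a')$, then either $m_0'<m_0$, or $m_0'=m_0$ and $(m',a')$ is obtained from $(m,a)$ by subdividing blocks.
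The coefficients of the chosen words thus form a triangular matrix with diagonal entries $\pm1$.
Hence the $T_{m,a}$ span a direct summand of $\Z G_{r,n}$ of rank $r^n$, and the result follows from Theorem~\ref{thm: main}(a).
\end{proof}

\begin{ex}
For $n=2$, $m_0=0$, and one block of color $a$, we have
\[
T_{m,a}=1_02_0-1_a2_0-2_a1_0+2_a1_a.
\]
When $r=2$, removing the signs from the $T_{m,a}$ gives Solomon's basis in type $B_n$.
Among the exceptional groups, the descent algebras of $G_4$, $G_{25}$, $G_{26}$, and $G_{32}$ have ranks $16$, $216$, $216$, and $20736$, inside group rings of ranks $24$, $648$, $1296$, and $155520$.
\end{ex}


\section{Eulerian Idempotents}\label{sec: idempotents}

Let $C$ be a Milnor complex, and choose a $W$-invariant inner product on $\Q C$.
For the coset complex we take the cosets to be orthonormal, so that no choice is involved.
Let $p_X:\Q C_X\to\Q Z_X$ be the orthogonal projection.
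By Corollary~\ref{cor: filtration} with $G$ trivial, the map
\begin{equation}\label{eq: coordinates}
\Q\E\to\prod_{X\in\Lat}\Hom(\Q C_X,\Q Z_X),\qquad \psi\mapsto \big(p_X\,\psi|_{\Q C_X}\big)_{X},
\end{equation}
is a bijection.
We may therefore define $e_X\in\Q\E$ by $p_Ye_X=\delta_{X,Y}\,p_Y$ for all $Y$.
The \emph{Eulerian idempotents} and the \emph{structure polynomial} are
\[
e_k=\sum_{\dim X=k}e_X \qquad\text{and}\qquad \phi(t)=\sum_{k=0}^n e_k t^k.
\]

Let $\bigoplus_X A_X$ be the rational Orlik-Solomon algebra of the reflection arrangement, graded by flats.
If $g\in N_X$ and $\mu_g$ is the M\"obius function of the poset of $g$-stable flats, then $\tr(g\,|\,A_X)=(-1)^{n-\dim X}\mu_g(X,V)$ \cite{OS1}.
Also, $\sum_X(\dim A_X)\,t^{\dim X}=\prod_i(t+b_i)$, where $b_1,\ldots,b_n$ are the coexponents of $W$ \cite{OS2}.

\begin{thm}\label{thm: eulerian}
The elements $e_0,\ldots,e_n$ are orthogonal idempotents in $\Q D(W)$ with sum $1$, and
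\[
\phi(s)\phi(t)=\phi(st),\qquad \Theta(\phi(t))(g)=t^{\dim V^g}.
\]
As representations of $W$,
\[
e_k\,\Q C_V\cong\bigoplus_{\dim X=k}A_X\otimes Z_X,
\]
where the trace of $g\in N_X$ on $Z_X$ is $(-1)^{\dim X}(1-d)^{\dim X^g}$.
In particular,
\[
\sum_{k=0}^n\dim(e_k\,\Q C_V)\,t^k=\prod_{i=1}^n\big((d-1)t+b_i\big).
\]
\end{thm}

\begin{proof}
Comparing images under \eqref{eq: coordinates} shows that $e_Xe_Y=\delta_{X,Y}e_X$, that $\sum_Xe_X=1$, and that ${}^ge_X=e_{gX}$.
If $z\in Z_Y$, then $e_Xz=p_Ye_Xz=\delta_{X,Y}z$.
This proves the first sentence.

Now let $g\in N_X$, and let $Y$ be a $g$-stable flat.
The complex $e_X\Q C^Y$ has homology $\Q Z_X$ if $Y=X$ and is exact otherwise.
The Hopf trace formula gives
\[
\sum_{\substack{Y'\subseteq Y\\ gY'=Y'}}(-1)^{\dim Y'}\tr(g\,|\,e_X\Q C_{Y'})=\delta_{X,Y}(-1)^{\dim X}\tr(g\,|\,Z_X).
\]
By M\"obius inversion,
\[
\tr(g\,|\,e_X\Q C_V)=(-1)^{n-\dim X}\mu_g(X,V)\tr(g\,|\,Z_X).
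\]
Thus $e_X\Q C_V\cong A_X\otimes Z_X$ as $N_X$-modules.
Finally, by condition (ii), the trace of $g$ on a $g$-stable summand $C_Y$ is zero unless $g$ fixes $Y$ pointwise.
Hence $(-1)^{\dim X}\tr(g\,|\,Z_X)$ is the Euler characteristic of $C^{X^g}$, which is $(1-d)^{\dim X^g}$.
\end{proof}

For Coxeter groups, the next corollary is due to Bidigare, Hanlon, and Rockmore \cite{BHR}.

\begin{cor}
The characteristic polynomial of $x\in D(W)$ acting on $C_V$ is
\[
\prod_{X\in\Lat}\big(t-\Theta(x)(X)\big)^{(d-1)^{\dim X}\dim A_X}.
\]
\end{cor}

\begin{proof}
The elements $x$ and $\sum_X\Theta(x)(X)e_X$ are congruent modulo the nilpotent ideal $\Q\ker\theta$, so their powers have the same traces.
\end{proof}

Suppose that $W$ is a Coxeter group.
Then $p_Y$ averages a function over the cones with support $Y$.
By Lemma~\ref{lem: tits}, the equations defining $\phi(t)$ say that the sum of these cones is an eigenvector, with eigenvalue $t^{\dim Y}$, for the Tits product within $Y$.
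This is Saliola's characterization of the idempotents of the uniform section (see \cite{Saliola} and \cite[Section 2]{Brauner}).
After twisting by the sign, the $e_k$ are therefore the Eulerian idempotents of \cite{Brauner}, which are the classical ones in types $A$ and $B$.
In this case the description of the representations in Theorem~\ref{thm: eulerian} is also found in \cite{Brauner}.

\begin{ex}
For $G_4$, the right ideals $e_k\Q W$ have dimensions $3$, $12$, and $9$.
For $G_{r,n}$, the dimensions are the coefficients of $\prod_{i=1}^n((r-1)t+(i-1)r+1)$.
Moynihan's idempotents give $\prod_{i=1}^n(t+ir-1)$ instead, so the two families differ when $r\geq3$ and $n\geq 2$.
For $G(r,r,n)$ with $r \geq 2$ and $f=z_1^r+\cdots+z_n^r$, setting $t=1$ shows that $C_V$ has rank $(r-1)|W|$.
Here the algebra of Theorem~\ref{thm: all} consists of $(r-1)\times(r-1)$ matrices over $\Q W$.
\end{ex}


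\section{Two Negative Results}\label{sec: negative}

For a Coxeter group, and for $G_{r,n}$ with Steingr\'{\i}msson's descents, the distribution of the descent number is the $h$-vector of $\Delta$.
For $G_4$, the complex $\Delta$ is a graph with $16$ vertices and $24$ edges, and its $h$-vector is $(1,14,9)$.
Our first result shows that the main theorem of \cite{Moynihan} does not extend to this group.

\begin{thm}
There is no partition of $G_4$ into $\{1\}$, a set of size $14$, and a set of size $9$ whose three sums span a subring of $\Z G_4$.
\end{thm}

\begin{proof}
Let $y$ be the sum of the set of size $9$, and let $y'$ be the sum of the set of size $14$.
Suppose that $y^2=a+by+cy'$.
Then $a$, $b$, and $c$ are nonnegative integers with $a\leq9$ and $a+9b+14c=81$.
On the $23$-dimensional complement of the trivial representation in $\Q G_4$, the element $y$ has trace $-9$ and is a root of $t^2-(b-c)t-(a-c)$.
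The possible polynomials are
\begin{gather*}
t^2-9t,\quad t^2-8t-9,\quad t^2-6t-3,\quad t^2-3t-6,\\
t^2-t,\quad t^2+2t-3,\quad t^2+4t+3.
\end{gather*}
The roots must be rational, because $23$ is odd.
The trace then rules out all but $t^2+2t-3$, and it shows that the eigenvalues $1$ and $-3$ have multiplicities $15$ and $8$.

The group $G_4$ has a central involution $z$ and a normal quaternion subgroup $Q_8$ of index three.
Its irreducible representations have degrees $1,1,1,3,2,2,2$, and the first four factor through $G_4/\langle z\rangle$.
A nontrivial linear character sends $y$ to a multiple of $1-e^{2\pi i/3}$ in $\Z[e^{2\pi i/3}]$, and hence to $-3$.
Thus $y$ has exactly $(9-3-3)/3=1$ term in $Q_8$.
Let $m$ be the multiplicity of the eigenvalue $-3$ in the representation of degree three.
Since $8-2-3m$ is even, so is $m$.
The coefficient of the identity in the image of $y$ modulo $\langle z\rangle$ is
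\[
\big(9-3-3+3(3-4m)\big)/12=1-m.
\]
Hence $m=0$, and the term of $y$ in $Q_8$ is $z$.

Write $y=z+y_1+y_2$, where $y_1$ and $y_2$ are supported on the other two cosets of $Q_8$.
In the ring $\Q G_4/(z+1)$ we have $(y_1+y_2)^2=(y+1)^2=4$.
This ring is graded by $G_4/Q_8$, so $y_1^2=0$ and $y_1y_2+y_2y_1=4$.
But $G_4$ embeds in the unit quaternions with $z\mapsto-1$, and these two equations have no solution in a division ring.
\end{proof}

Our second result shows that faces with the properties of Section~\ref{sec: faces} cannot always be made to act on $\Z W$ itself.

\begin{thm}
Let $W=G(3,3,3)$ act on $\Z W$ by the regular representation.
Suppose that for each flat $X$ we are given a nonempty set $\F_X$ of $\Z$-linear operators on $\Z W$ that commute with $W_X$, and that these operators satisfy parts (a) and (b) of Lemma~\ref{lem: band}.
Then no linear map sends $x_\psi$ to $\beta_X$ for all $X$ and all $\psi\in\F_X$.
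\end{thm}

\begin{proof}
The image $M_X=\psi\,\Q W$ does not depend on the choice of $\psi\in\F_X$, and $\psi M_Y=M_{X\vee Y}\subseteq M_Y$.
Let $L_X=M_X/\sum_{Y\supsetneq X}M_Y$, and denote its character by $\lambda_X$.
Then $\psi$ acts on $L_Y$ as the identity if $Y\supseteq X$ and as zero otherwise.
Filter $M_X$ by the sums of the $M_Y$ with $Y\supseteq X$ and $\dim Y\geq k$.
Each layer is the direct sum of the corresponding $L_Y$, as we see by applying an element of $\F_Y$ to a relation.
Thus $M_X\cong\bigoplus_{Y\supseteq X}L_Y$ as $N_X$-modules.
In particular, $\bigoplus_YL_Y$ embeds in $\Q W$.

Suppose that the linear map exists.
It is multiplicative, because \eqref{eq: mackey} follows from the hypotheses as before.
Then every $L_Y$ is nonzero.
Otherwise, a rational combination of the $x_\psi$ that maps to the indicator function of the orbit of $Y$ would be nilpotent.

The group $W$ has order $54$ and a center $O$ of order three, with $W/O\cong\mathbb{F}_3^2\rtimes\{\pm1\}$.
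Its nine hyperplanes form one orbit, with $N_H=W_H\times O$.
Its twelve one-dimensional flats form four orbits, with representatives $X_1,\ldots,X_4$, where $W_{X_i}\cong\mathfrak{S}_3$ and $N_{X_i}=W_{X_i}\times O$.
Let $s\in W_{X_i}$ be a reflection, with hyperplane $H$, and let $u_i\in W_{X_i}$ have order three.
For $\psi\in\F_X$, the $\Z W_X$-module $\psi\,\Z W$ is projective, so its character vanishes away from the identity.
This gives $\lambda_V(s)+\lambda_H(s)=0$ for $X=H$, and then for $X=X_i$ it gives
\begin{equation}\label{eq: traces}
\lambda_{X_i}(s)=0\qquad\text{and}\qquad\lambda_{X_i}(u_i)=-\lambda_V(u_i).
\end{equation}

Write $L_X=L_X'\oplus L_X''$, where $L_X'$ is the part fixed by $O$.
The part of $\Q W$ fixed by $O$ is $1+\sgn+2(\rho_1+\cdots+\rho_4)$, where $\rho_i$ has degree two and is trivial on $u_i$.
The rest of $\Q W$ has dimension $36$.
The complexification of $L_{X_i}''$ is a sum of two isomorphic $\mathfrak{S}_3$-modules, so its character on $W_{X_i}$ is even.
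Also, $L_{X_i}'$ contains each linear character at most once.
By \eqref{eq: traces}, the trace of $s$ is therefore zero on both parts.
On inducing to $W$, we find the following.
\begin{itemize}
\item The dimension of $\Ind L_{X_i}''$ is divisible by $12$, and that of $\Ind L_H''$ by $18$.
\item The module $\Ind L_{X_i}'$ is a sum of copies of $1+\sgn+2\rho_i$ and of $\sum_{j\neq i}\rho_j$.
\item If $L_H'\neq0$, then $\Ind L_H'$ contains a linear character and $\rho_1+\cdots+\rho_4$.
\end{itemize}

Each $\rho_j$ is available only twice, so at most two of the $L_{X_i}'$ are nonzero.
Thus at least two of the $L_{X_i}''$ are nonzero, which forces $L_H''=0$ and $L_H'\neq0$.
What remains of the part fixed by $O$ is at most one linear character and $\rho_1+\cdots+\rho_4$, so at most one $L_{X_i}'$ is nonzero.
Since at most three of the $L_{X_i}''$ are nonzero, we may renumber so that $L_{X_1}=L_{X_1}'$ is the irreducible module of degree two and $L_{X_i}=L_{X_i}''$ for $i\geq2$.
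Now $L_V$ is contained in the sum of $\rho_1$ and one linear character.
By \eqref{eq: traces}, $\lambda_V(u_1)=1$, so $L_V$ is linear.
But then $\lambda_{X_2}(u_2)=-1$, whereas this value must be even.
\end{proof}


\end{document}
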